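\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb{X}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\pr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\one}{\mathsf{1}}
\newcommand{\zero}{\mathsf{0}}
\newcommand{\with}{\mathbin{\&}}
\newcommand{\Kl}{\mathbb{D}_{\_\oplus\one}}

\title{Non-Canonical Classical Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
In the category of sets and partial functions, the categorical product is $A\sqcup B\sqcup(A\times B)$. Cockett and Lemay proved that a distributive restriction category is classical precisely when this formula, with two prescribed projections, gives its products. We show that neither distributivity nor the prescribed projections are needed. A restriction category with restriction zeroes and finite restriction products and coproducts is classical if and only if each object $A\oplus A\oplus(A\times A)$ is a product of $A$ with itself for \emph{some} projections. No naturality is assumed, and distributivity follows. When distributivity is given, the single case $A=\one$ suffices.

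We then remove the restriction structure as well. In a category with finite products, finite coproducts and split idempotents, $A$ is naturally a summand of its product with each object $B$ if and only if the category is equivalent to the product of a semi-additive category and a classical restriction category. This leads to a description, among plain categories, of the Kleisli categories of exception monads on distributive categories.
\end{abstract}

\tableofcontents

\section{Introduction}

A pair of partial functions $C\to A$ and $C\to B$ can be defined at a point in three ways: only the first is defined, only the second is, or both are. This is why the categorical product in $\mathsf{PAR}$, the category of sets and partial functions, is $A\with B=A\sqcup B\sqcup(A\times B)$. It is natural to ask how much of the structure of $\mathsf{PAR}$ is forced by this formula alone.

Cockett and Lemay \cite{CLem} gave an answer in the language of restriction categories \cite{CL1}. They start from a \emph{distributive} restriction category with restriction zeroes, and they equip $A\oplus B\oplus(A\times B)$ with the projections $[1,0,\pi_0]$ and $[0,1,\pi_1]$. Their main theorem says that these are product diagrams exactly when the category is classical in the sense of Cockett and Manes \cite{CM}, and exactly when it is the Kleisli category of the exception monad on a distributive category (Thm.~\ref{thm:CL}). Three things are thus given in advance: the projections, distributivity, and the restriction operator. The purpose of this paper is to do without them.

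We first drop the projections. A distributive restriction category with restriction zeroes is classical as soon as the one object $\one\oplus\one\oplus\one$ is a product of $\one$ and $\one$, in any way at all (Thm.~\ref{thm:single}). Without distributivity this test is too weak (Ex.~\ref{ex:small}). Nevertheless, our first main result is that \emph{a Cartesian and coCartesian restriction category with restriction zeroes is classical if and only if, for each $A$, there is some isomorphism}
\[ A\with A\;\cong\;A\oplus A\oplus(A\times A) \]
(Thm.~\ref{thm:main}). The isomorphisms need not be natural or related to one another. Distributivity, and the fact that the prescribed projections work for all pairs of objects, become conclusions. Neither the restriction zeroes nor the restriction terminal object can be omitted (Ex.~\ref{ex:vect} and \ref{ex:fam}).

We then drop the restriction operator. In $\mathsf{PAR}$, the object $A$ is a coproduct summand of $A\with B$, naturally in $A$. The same is true of any category with biproducts. Our second main result is that nothing else happens: \emph{when idempotents split, a category with finite products and coproducts has this property if and only if it is equivalent to the product of a category with finite biproducts and a classical restriction category} (Thm.~\ref{thm:dichotomy}). The restriction operator is constructed in the proof. Here naturality is indispensable (Ex.~\ref{ex:glue}). As a consequence we characterize the Kleisli categories of exception monads without mentioning restrictions, tensor products, or distributivity (Thm.~\ref{thm:kleisli}).

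The closest earlier result is the theorem of Cockett and Lemay, whose implication from classical categories to classical products we use as it stands. The idea that an arbitrary isomorphism may force a canonical one comes from Lack \cite{Lack}. He shows, for instance, that isomorphisms $A\oplus B\cong A\with B$ natural in both variables force semi-additivity, and our Lemma \ref{lem:normal} adapts his argument. That argument depends on naturality, so Theorem \ref{thm:main} requires a different one. From Cockett and Lack \cite{CL3} we take decisions, and the observation that products give joins of restriction idempotents. Jointly monic quasi-projections are a standard tool for partially additive categories \cite{MA,Cho}. Other descriptions of categories of partial maps, starting from axioms on coproducts and predicates instead of products, are given by Boolean restriction categories \cite{CM} and by effectus theory \cite{CJWW}.

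\paragraph{Outline:} Section \ref{sec:background} fixes notation and states the results we import. Section \ref{sec:decomp} reformulates being classical in terms of decompositions. Section \ref{sec:single} studies the product of $\one$ with itself and settles the distributive case. Section \ref{sec:main} proves the first main result. Section \ref{sec:compl} builds a restriction operator out of products, and Section \ref{sec:class} proves the second main result.

\paragraph{Conventions:} Composition is diagrammatic, so $fg$ is $f$ followed by $g$. For an idempotent $e$, we say that $f=g$ \textbf{on} $e$ when $ef=eg$.

\section{Restriction Categories}\label{sec:background}

In this background section we collect the definitions and known results that will be used. Details can be found in \cite{CL1,CL3,CM,CLem}.

\begin{definition}
A \textbf{restriction category} is a category with an operator sending each $f:A\to B$ to a map $\ov f:A\to A$ such that
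\[
\textbf{[R.1]}\ \ov ff=f\qquad \textbf{[R.2]}\ \ov f\,\ov g=\ov g\,\ov f\qquad
\textbf{[R.3]}\ \ov{\ov gf}=\ov g\,\ov f\qquad \textbf{[R.4]}\ f\ov g=\ov{fg}f.
\]
A map is \textbf{total} if $\ov f=1$, and is a \textbf{restriction idempotent} if $\ov f=f$. The category has \textbf{restriction zeroes} if it has zero maps and $\ov 0=0$.
\end{definition}

Monics are total. The restriction idempotents on $A$ form a meet semilattice $\Oo(A)$ under composition. For $f:A\to B$ and $e\in\Oo(B)$ we write $f^*e=\ov{fe}$. The following consequences of the axioms, where $u\in\Oo(A)$, are used without comment:
\[
fe=(f^*e)f,\qquad (gf)^*e=g^*(f^*e),\qquad f^*(ee')=(f^*e)(f^*e'),\qquad (uf)^*e=u(f^*e).
\]

\begin{definition}
A \textbf{restriction terminal object} is an object $\one$ receiving a unique total map $t_A$ from each $A$, such that $ft_B=\ov ft_A$ for all $f:A\to B$. A \textbf{restriction product} is an object $A\times B$ with total maps $\pi_0,\pi_1$ such that for all $f:C\to A$ and $g:C\to B$ there is a unique $\langle f,g\rangle$ with $\langle f,g\rangle\pi_0=\ov gf$ and $\langle f,g\rangle\pi_1=\ov fg$. A restriction category is \textbf{Cartesian} if it has both, and \textbf{coCartesian} if it has finite coproducts $(\oplus,\zero)$ with total injections $\iota_j$. It is \textbf{distributive} if it is Cartesian and coCartesian and each $A\times\_$ preserves finite coproducts.
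\end{definition}

We write $\nabla=[1,1]$. In a category with zero maps, a coproduct has \textbf{quasi-projections} $\iota_j^\circ=[0,\dots,1,\dots,0]$ and idempotents $\epsilon_j=\iota_j^\circ\iota_j$. In particular the injections are monic. With restriction zeroes we have $\epsilon_j=\ov{\iota_j^\circ}$, and $(e_j)\mapsto\bigoplus_je_j$ is an order isomorphism $\prod_j\Oo(A_j)\cong\Oo(\bigoplus_jA_j)$.

Ordinary products are written $A\with B$, with projections $p_0,p_1$ and pairing $\pr{f,g}$. Given zero maps, the \textbf{axes} are $\alpha_0=\pr{1,0}$ and $\alpha_1=\pr{0,1}$, and the \textbf{comparison} is
\[ \kappa=[\alpha_0,\alpha_1]=\pr{\iota_0^\circ,\iota_1^\circ}:A\oplus B\to A\with B. \]
Thus $\kappa$ is monic exactly when the two quasi-projections are jointly monic.

\begin{definition}
For parallel maps, $f\le g$ means $\ov fg=f$. They are \textbf{compatible} if $\ov fg=\ov gf$, and \textbf{disjoint} if $\ov fg=0$. A restriction category is \textbf{classical} if finite families of pairwise compatible maps have joins which are preserved by pre-composition, and whenever $f\le g$ there is a map $g\backslash f$, disjoint from $f$, whose join with $f$ is $g$.
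\end{definition}

A classical restriction category has restriction zeroes, and its joins are preserved by post-composition and by the restriction operator. For $e\in\Oo(A)$, the map $e^c=1\backslash e$ is a restriction idempotent with $ee^c=0$, $e\vee e^c=1$ and $fe^c=(f^*e)^cf$ \cite[Lemmas 4.3 and 4.9]{CLem}.

\begin{theorem}[{\cite[Thm.~6.8 and 7.16]{CLem}}]\label{thm:CL}
For a distributive restriction category $\X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\X$ is classical;
\item $\X$ has \textbf{classical products}: it has restriction zeroes, and each $A\oplus B\oplus(A\times B)$ is a product of $A$ and $B$ with projections $[1,0,\pi_0]$ and $[0,1,\pi_1]$;
\item $\X$ is restriction equivalent to the Kleisli category $\Kl$ of the exception monad on a distributive category $\mathbb D$.
\end{enumerate}
Moreover, every $\Kl$ is a classical distributive restriction category \cite[Prop.~7.4]{CLem}.
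\end{theorem}

\begin{lemma}[{\cite[Lemma 5.2 and Prop.~5.6]{CLem}}]\label{lem:CL}
Let $\X$ be a restriction category with binary products.
\begin{enumerate}[(i)]
\item $\X$ has binary restriction products if and only if each idempotent $\ov{p_0}\,\ov{p_1}$ splits.
\item If $\X$ is classical and has binary restriction products, then $A\with B$ is a coproduct of $A$, $B$ and $A\times B$ with injections $\alpha_0$, $\alpha_1$ and $\pr{\pi_0,\pi_1}$.
\end{enumerate}
\end{lemma}

\section{Decompositions}\label{sec:decomp}

In this section we express being classical as the possibility of defining maps by cases. The material is elementary, and is close to the treatment of decisions in \cite{CL3} and of classical restriction categories in \cite{CM}.

\begin{definition}
In a category with zero maps, a \textbf{decomposition} of $A$ is a pair $(e,e')$ of idempotents on $A$ with $ee'=0=e'e$, such that for all $f,g:A\to B$ there is a unique map equal to $f$ on $e$ and to $g$ on $e'$.
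\end{definition}

The pair $(\epsilon_0,\epsilon_1)$ on a binary coproduct is a decomposition. Conversely, if both idempotents of a decomposition split, then the two sections form a coproduct diagram.

\begin{lemma}\label{lem:classical}
A restriction category with restriction zeroes is classical if and only if each restriction idempotent $e$ belongs to a decomposition $(e,e^c)$, with $e^c$ a restriction idempotent, such that $he=0$ implies $he^c=h$.
\end{lemma}
\begin{proof}
In a classical restriction category, the map defined by cases is $ef\vee e^cg$. It is unique because $k=ek\vee e^ck$ for all $k$, and the last condition follows from $he^c=(h^*e)^ch$.

Conversely, let $f,g$ be compatible. Put $e=\ov f$, and let $k$ be $f$ on $e$ and $g$ on $e^c$. Then $f\le k$. Also $\ov gk=g$, since $e\ov gk=\ov gf=eg$ and $e^c\ov gk=e^cg$. If $f,g\le l$, then $\ov kl=k$, since $e\ov kl=\ov fl=f$ and $e^c\ov kl=e^c\ov gl=e^cg$. So $k=f\vee g$.

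Given $h$, put $u=h^*e=\ov{hf}$. Then $uhk=hek=hf$. Since $u^che=u^cuh=0$, we have $u^ch=u^che^c$, and hence $u^chk=u^chg$. Therefore $hk=hf\vee hg$. Binary joins and zeroes give all finite joins \cite[Lemma 6.8]{CM}. Finally, if $f\le g$, then $e^cg$ is disjoint from $f$, and the construction above gives $f\vee e^cg=g$.
\end{proof}

\begin{definition}
A restriction category has \textbf{Boolean domains} if it has restriction zeroes, each $\Oo(A)$ is a Boolean algebra, and each $f^*$ preserves binary joins. In this case $e\in\Oo(A)$ is \textbf{decidable} if $(e,e^c)$ is a decomposition, where $e^c$ is the Boolean complement.
\end{definition}

With Boolean domains we have $f^*(e^c)=\ov f(f^*e)^c$, and so $fe^c=(f^*e)^cf$. By Lemma \ref{lem:classical}, a restriction category is therefore classical exactly when it has Boolean domains and every restriction idempotent is decidable. Note that with Boolean domains, two \emph{restriction idempotents} which agree on $e$ and on $e^c$ are equal. We may not assume this of general maps unless $e$ is decidable.

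\begin{lemma}\label{lem:decidable}
In a restriction category with Boolean domains and finite coproducts:
\begin{enumerate}[(i)]
\item $e\in\Oo(A)$ is decidable if and only if there is $d:A\to A\oplus A$ with $d\nabla=1$ and $d^*\epsilon_0=e$;
\item if $m$ is a split monic and $y$ is decidable, then $m^*y$ is decidable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $e$ is decidable, let $d$ be $\iota_0$ on $e$ and $\iota_1$ on $e^c$. Conversely, given $d$, we have $ed=d\epsilon_0=d\iota_0^\circ\iota_0$. Composing with $\nabla$ gives $d\iota_0^\circ=e$, so $ed=e\iota_0$. As $d$ is total, $d^*\epsilon_1=e^c$, and likewise $e^cd=e^c\iota_1$. Thus $d[f,g]$ is $f$ on $e$ and $g$ on $e^c$. Moreover $d^*(e\oplus e^c)$ lies above both $e$ and $e^c$, so $d=d(e\oplus e^c)$. Hence every $k$ satisfies $k=d\nabla k=d[ek,e^ck]$, which gives uniqueness.

(ii) Let $ms=1$, and take $d$ for $y$ as in (i). Then $d'=md(s\oplus s)$ satisfies $d'\nabla=1$ and $d'\iota_0^\circ=mys=m^*y$, so (i) applies.
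\end{proof}

\begin{lemma}\label{lem:distributive}
A classical restriction category which is Cartesian and coCartesian is distributive.
\end{lemma}
\begin{proof}
On $A\times(B\oplus C)$, the maps $1\times\iota_j^\circ$ and $1\times\iota_j$ split the idempotent $1\times\epsilon_j=\pi_1^*\epsilon_j$. These two idempotents are complementary, since $\pi_1$ is total, so they form a decomposition. Hence the maps $1\times\iota_j$ form a coproduct diagram. Also $\pi_1:A\times\zero\to\zero$ is both total and zero, so the identity of $A\times\zero$ is zero and $A\times\zero$ is initial.
\end{proof}

\section{A Single Product}\label{sec:single}

In this section we determine what follows when $\mathsf 3=\one\oplus\one\oplus\one$ is a product of $\one$ and $\one$, with nothing known about the projections. This is already enough to settle the distributive case.

\begin{lemma}\label{lem:three}
Let $\X$ be a restriction category with restriction zeroes, finite coproducts and a restriction terminal object. Suppose that some pair $q_0,q_1:\mathsf 3\to\one$ is a product diagram. Then $\X$ has Boolean domains, and for each $e\in\Oo(A)$ there is a total map $\chi:A\to\one\oplus\one$ with $\chi^*\epsilon_0=e$.
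\end{lemma}
\begin{proof}
We begin as in \cite[Prop.~4.7]{CL3}. For $e,e'\in\Oo(A)$, put $e\vee e'=\ov{\pr{et_A,e't_A}}$. This lies above $e$ and $e'$. If $u\ge e,e'$, then $u\pr{et_A,e't_A}=\pr{et_A,e't_A}$, so $u\ge e\vee e'$. Thus it is the join in $\Oo(A)$. For $f:C\to A$ we have $fet_A=(f^*e)t_C$, so $f^*$ preserves these joins. Taking $f$ to be a restriction idempotent shows that $\Oo(A)$ is a distributive lattice.

Every map $\one\to\one$ is a restriction idempotent. Write $q_0=[a_0,a_1,a_2]$ and $q_1=[b_0,b_1,b_2]$. For a total map $z:\one\to\mathsf 3$, the elements $z_i=z^*\epsilon_i=z\iota_i^\circ$ are pairwise disjoint with join $1$, and $z_iz=z\epsilon_i=z_i\iota_i$. Hence $z_izq_0=z_ia_i$ and $z_izq_1=z_ib_i$. Apply this to the total maps $u=\pr{1,0}$, $v=\pr{0,1}$ and $w=\pr{1,1}$ to get
\[
u_i\le a_i,\quad u_ib_i=0,\qquad v_ia_i=0,\quad v_i\le b_i,\qquad w_i\le a_ib_i.
\]
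So $u_i,v_i,w_i$ are pairwise disjoint for each $i$. In the expansion $1=\bigvee_{j,k,l}u_jv_kw_l$, a term therefore vanishes unless $j,k,l$ are distinct, and in that case one of them is $i$. It follows that $u_i\vee v_i\vee w_i=1$. Thus $a_i$ is the complement of $v_i$, that is, $a_i=\bigvee_{j\ne i}v_j$.

Let $\sigma_i:\mathsf 3\to\one\oplus\one$ be $\iota_1$ on the $i$-th summand and $\iota_0$ on the other two. The map $\tau=[v\sigma_0,v\sigma_1,v\sigma_2]$ is total, and $(v\sigma_i)^*\epsilon_0=\bigvee_{j\neq i}v_j=a_i$. So $\tau^*\epsilon_0=a_0\oplus a_1\oplus a_2=\ov{q_0}$. Given $e\in\Oo(A)$, the map $\chi=\pr{et_A,t_A}\tau$ is total and satisfies $\chi^*\epsilon_0=e$. Finally, $\chi^*\epsilon_1$ is a complement of $e$.
\end{proof}

\begin{theorem}\label{thm:single}
A distributive restriction category is classical if and only if there is a map $\one\to\zero$ and $\one\oplus\one\oplus\one$ is a product of $\one$ and $\one$ for some pair of projections.
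\end{theorem}
\begin{proof}
Necessity follows from Theorem \ref{thm:CL}. For sufficiency we first find restriction zeroes. Every object $A$ has a map $f:A\to\zero$. Let $z:\zero\to A$ be the unique map. As $A\times\zero$ is initial, $\pi_0=\pi_1z$, and pre-composing with $\langle1,f\rangle$ gives $\ov f=fz$. For any $g:A\to\zero$ we get $\ov fg=fzg=f$. So $f\le g$, and by symmetry $f=g$. Thus $\zero$ is a zero object. The zero endomorphisms $fz=\ov f$ are restriction idempotents, so there are restriction zeroes.

Now Lemma \ref{lem:three} applies. Given $e\in\Oo(A)$, take $\chi$ as there. By distributivity,
\[ \theta=[\langle1,t_A\iota_0\rangle,\langle1,t_A\iota_1\rangle]:A\oplus A\to A\times(\one\oplus\one) \]
is invertible, and it satisfies $\theta\pi_0=\nabla$ and $\theta\pi_1=t_A\oplus t_A$. So $d=\langle1,\chi\rangle\theta^{-1}$ satisfies $d\nabla=1$ and $d(t_A\oplus t_A)=\chi$, whence $d^*\epsilon_0=e$. By Lemma \ref{lem:decidable}, $e$ is decidable.
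\end{proof}

In particular, for a distributive restriction category it is enough that $A\oplus B\oplus(A\times B)$ be a product, with arbitrary projections, for the two pairs $(\one,\zero)$ and $(\one,\one)$. The second pair alone would not do. In a nontrivial bounded distributive lattice, seen as a category in which all maps are total, $\one\oplus\one\oplus\one=\one$ is a product of $\one$ and $\one$, but there are no zero maps.

\section{Classical Products without Distributivity}\label{sec:main}

In this section we prove the first main result. Until Theorem \ref{thm:main}, we let $\X$ be a restriction category with Boolean domains and finite coproducts, and we assume:
\begin{equation}\label{star}
\text{for each $A$, the product $A\with A$ exists and is a coproduct of $A$, $A$ and some third object.}
\end{equation}
Nothing is assumed about how the injections relate to the projections. We will show that every restriction idempotent is decidable, proving first that maps can be defined by cases and then that such definitions are unique.

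For an object $A$, we write $h,h':A\to A\with A$ for the first two injections in \eqref{star}. We let $s,s'$ be their quasi-projections, and put $y=sh$ and $y'=s'h'$. These are disjoint decidable restriction idempotents, and
\[ hs=1,\qquad \ov s=y,\qquad h^*y=1,\qquad h'^*y=0. \]

\begin{definition}
Disjoint $u,v\in\Oo(A)$ are \textbf{apart} if for all $f,g:A\to B$ there is a map, not necessarily unique, equal to $f$ on $u$ and to $g$ on $v$.
\end{definition}

\begin{lemma}\label{lem:apart}
Let $u,v\in\Oo(A)$ be disjoint. They are apart in each of the following cases:
\begin{enumerate}[(i)]
\item there is a decidable $c\in\Oo(A)$ such that $uc,vc$ are apart and $uc^c,vc^c$ are apart;
\item there are a map $G:A\to A\with A$ and split monics $m_0,m_1:A\to A\with A$ such that $G=m_0$ on $u$, $G=m_1$ on $v$, $u\le m_0^*y$ and $v\le m_1^*(y^c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f,g:A\to B$ be given. For (i), choose maps $k_0$ and $k_1$ for the two pairs, and let $k$ be $k_0$ on $c$ and $k_1$ on $c^c$. The equations $uk=uf$ and $vk=vg$ hold on $c$ and on $c^c$, so they hold.

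For (ii), let $m_is_i=1$, and let $l$ be $s_0f$ on $y$ and $s_1g$ on $y^c$. Since $um_0=um_0y$, we get $uGl=um_0s_0f=uf$. Similarly $vGl=vg$.
\end{proof}

\begin{proposition}\label{prop:exist}
Any two disjoint restriction idempotents $u,v\in\Oo(A)$ are apart.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:decidable}, the idempotents $c_0=\alpha_0^*y$ and $c_1=\alpha_1^*y$ are decidable. By Lemma \ref{lem:apart}(i), we may assume that $u,v\le c_1^c$ or that $u,v\le c_1$. Since $c_1\le(\alpha_1^*y')^c$, the second case is an instance of the first with $h'$ in place of $h$. So assume $u,v\le c_1^c$, and split again along $c_0$. If $u,v\le c_0$, then $\pr{u,v}$ is $\alpha_0$ on $u$ and $\alpha_1$ on $v$, and Lemma \ref{lem:apart}(ii) applies. We are left with the case
\[ u,v\le c_0^c\,c_1^c. \]

Write $h=\pr{h_0,h_1}$. It suffices to construct $K:A\to A$ with
\begin{equation}\label{eq:K}
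uK=uh_0\qquad\text{and}\qquad vK=v.
\end{equation}
Indeed, $\pr{K,uh_1}$ is then $h$ on $u$ and $\alpha_0$ on $v$. As $h^*y=1$ and $v\le c_0^c=\alpha_0^*(y^c)$, Lemma \ref{lem:apart}(ii) finishes the proof.

Divide $u$ into $u_1=u(h_0^*c_0)$ and $u_2=uu_1^c$, so that $u_1h_0c_0=u_1h_0$ and $u_2h_0c_0=0$. We first achieve \eqref{eq:K} with $u_1$ in place of $u$. Let $n:A\with A\to A$ be $p_0$ on $y$ and $p_1$ on $y^c$, and put $k=\pr{u_1h_0,v}n$. Since $c_0\alpha_0=\alpha_0y$ and $v\alpha_1=v\alpha_1y^c$, we have
\[
u_1k=u_1h_0\alpha_0n=u_1h_0\alpha_0yp_0=u_1h_0,\qquad\quad vk=v\alpha_1n=v\alpha_1y^cp_1=v.
\]
Next let $l:A\with A\to A$ be $sk$ on $y$ and $p_0$ on $y^c$, and put
\[ F=\pr{h_0,u_2^ch_1},\qquad K=Fl. \]
The map $F$ is $h$ on $v$ and on $u_1$, and is $h_0\alpha_0$ on $u_2$. In particular $vK=vhl=vhsk=v$.

We do not know that $u_1$ and $u_2$ together detect equality of maps on $u$, so the first equation of \eqref{eq:K} needs care. Put $w=s^*(u_1^c)$, so that $w\le y$ and $yw^c=s^*u_1$. We claim that $l=p_0$ on $w^c$. As $y$ is decidable, this can be checked on $y^c$, where it is clear, and on $y$, where we compute:
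\[
(s^*u_1)l=(s^*u_1)sk=su_1k=su_1hp_0=(s^*u_1)yp_0=(s^*u_1)p_0.
\]
Now $h^*w=u_1^c$, so $u_1Fw=u_1hw=0$. Also $u_2Fw=u_2h_0\alpha_0yw=u_2h_0c_0\alpha_0w=0$. Thus the restriction idempotent $\ov{uFw}\le u$ is disjoint from $u_1$ and from $u_2$, and so is zero. Hence $uF=uFw^c$, and $uK=uFw^cl=uFp_0=uh_0$.
\end{proof}

For uniqueness, we attach to each $e$ an endomorphism which measures the failure of $e$ to be decidable. We then show that all of these endomorphisms are identities.

\begin{lemma}\label{lem:delta}
There are maps $\delta_e:A\to A$, for all $A$ and $e\in\Oo(A)$, such that:
\begin{enumerate}[(i)]
\item $\delta_e=1$ on $e$ and on $e^c$;
\item $\delta_ef$ depends only on $ef$ and $e^cf$;
\item $f\delta_e=\delta_{f^*e}f$ for every $f$ with codomain $A$;
\item for every $f$ with domain $A$, the set $\mathcal S(f)=\{e\in\Oo(A)\mid\delta_ef=f\}$ is a Boolean subalgebra.
\end{enumerate}
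\end{lemma}
\begin{proof}
By Proposition \ref{prop:exist} applied to the object $A\with A$, there is $\lambda:A\with A\to A\oplus A$ equal to $p_0\iota_0$ on $\ov{p_0}$ and to $p_1\iota_1$ on $\ov{p_0}^{\,c}$. Then $\kappa\lambda=1$, so the quasi-projections of $A\oplus A$ are jointly monic.

By the same proposition, there is $d_e:A\to A\oplus A$ equal to $\iota_0$ on $e$ and to $\iota_1$ on $e^c$. Since $e^cd_e\iota_0^\circ=0$, we have $d_e\iota_0^\circ=ed_e\iota_0^\circ=e$. Likewise $d_e\iota_1^\circ=e^c$. Joint monicity now gives
\[ d_e=d_e(e\oplus e^c)\qquad\text{and}\qquad fd_e=d_{f^*e}(f\oplus f). \]
Put $\delta_e=d_e\nabla$. Then (i) is clear, (ii) follows from $\delta_ef=d_e[ef,e^cf]$, and (iii) follows from the second equation.

For (iv), note that $\delta_1=1$ by (i). For $u\in\Oo(A)$, the restriction idempotents $\delta_e^*u$ and $u$ agree on $e$ and on $e^c$, so they are equal. Thus $\delta_e$ commutes with $u$ by \textbf{[R.4]}, and with $\delta_u$ by (iii). Using (ii) twice, we see that $\delta_e\delta_{e'}g$ depends only on the maps $ag$, where $a$ runs over $ee'$, $ee'^c$, $e^ce'$ and $e^ce'^c$. If $e''$ is a Boolean combination of $e$ and $e'$, then $a\delta_{e''}=a$ for each such $a$, by (i). So $\delta_e\delta_{e'}\delta_{e''}=\delta_e\delta_{e'}$. For $e,e'\in\mathcal S(f)$, it follows that $\delta_{e''}f=\delta_{e''}\delta_e\delta_{e'}f=\delta_e\delta_{e'}f=f$.
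\end{proof}

\begin{proposition}\label{prop:unique}
Every restriction idempotent of $\X$ is decidable, and so $\X$ is classical.
\end{proposition}
\begin{proof}
Fix $A$. For $f:A\to A$, let $\mathcal I(f)$ be the set of those $u\in\Oo(A)$ such that every $e\le u$ lies in $\mathcal S(f)$. By Lemma \ref{lem:delta}(iv) this is an ideal of $\Oo(A)$. Clearly $\mathcal I(1)\subseteq\mathcal I(f)$. If $\pr{f,g}$ is monic, then $\delta_ef=f$ and $\delta_eg=g$ together imply $\delta_e=1$, so in that case
\begin{equation}\label{eq:meet}
\mathcal I(f)\cap\mathcal I(g)=\mathcal I(1).
\end{equation}

For $f,g:A\to A$, put $\omega(f,g)=\pr{f,g}^*y$. As $y$ is decidable, $\delta_y=1$. So Lemma \ref{lem:delta}(iii) gives $\pr{f,g}=\delta_{\omega(f,g)}\pr{f,g}$, and hence $\omega(f,g)\in\mathcal S(f)\cap\mathcal S(g)$.

For any $e\in\Oo(A)$, the map $\pr{f,eg}$ is $\pr{f,g}$ on $e$ and $\pr{f,0}$ on $e^c$. Writing $\triangle$ for symmetric difference, we obtain
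\[
e\bigl(\omega(f,g)\mathbin\triangle\omega(f,0)\bigr)=\omega(f,eg)\mathbin\triangle\omega(f,0)\in\mathcal S(f).
\]
Since $e$ is arbitrary, $\omega(f,g)\equiv\omega(f,0)$ modulo $\mathcal I(f)$. In other words, the class of $\omega(f,g)$ modulo $\mathcal I(f)$ does not depend on $g$. Symmetrically, its class modulo $\mathcal I(g)$ does not depend on $f$. Since $\mathcal I(1)\subseteq\mathcal I(f)$, it follows that
\[ \omega(f,g)\equiv\omega(f,1)\equiv\omega(1,1)\quad\text{modulo }\mathcal I(f). \]
In the same way $\omega(f,g)\equiv\omega(1,1)$ modulo $\mathcal I(g)$. By \eqref{eq:meet}, every monic $m:A\to A\with A$ therefore satisfies $m^*y\equiv\omega(1,1)$ modulo $\mathcal I(1)$.

But $h$ and $h'$ are monic, with $h^*y=1$ and $h'^*y=0$. So $1\in\mathcal I(1)$, which says that $\delta_e=1$ for all $e\in\Oo(A)$. By Lemma \ref{lem:delta}(ii), maps which agree on $e$ and on $e^c$ are equal. Together with Proposition \ref{prop:exist}, this shows that $e$ is decidable.
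\end{proof}

We can now state the first main result.

\begin{theorem}\label{thm:main}
For a Cartesian and coCartesian restriction category $\X$ with restriction zeroes, the following are equivalent:
\begin{enumerate}[(i)]
\item for each $A$, the object $A\oplus A\oplus(A\times A)$ is a product of $A$ and $A$ for some pair of projections;
\item $\X$ is classical;
\item $\X$ is distributive and has classical products;
\item $\X$ is restriction equivalent to $\Kl$ for some distributive category $\mathbb D$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Since $\one\times\one\cong\one$, Lemma \ref{lem:three} shows that $\X$ has Boolean domains. Condition \eqref{star} holds, so Proposition \ref{prop:unique} gives (ii). By Lemma \ref{lem:distributive} and Theorem \ref{thm:CL}, (ii) implies (iii) and (iv). Clearly (iii) implies (i). Finally (iv) implies (ii), because $\Kl$ is classical.
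\end{proof}

We end the section with three examples which show that the statement cannot be weakened in the obvious ways.

\begin{example}\label{ex:small}
The case $A=\one$ of (i) is not enough. Take as objects the sets equipped with a family of \emph{small} subsets, which is closed under subsets and contains all subsets with at most three elements. The maps are the partial functions under which small sets have small images, with restriction as in $\mathsf{PAR}$. There are restriction zeroes, and a singleton is restriction terminal. In $A\times B$, a set is small if both of its projections are. In $A\oplus B$, a set is small if it has at most three elements or is a small subset of one summand.

Every partial function into $\mathsf 3$ is a map, so $\mathsf 3$ is a product of $\one$ and $\one$, even with the prescribed projections. Now let $A$ and $B$ have the same four elements, with all subsets small in $A$ and only the proper ones small in $B$. Restricting the identity function to two complementary pairs gives two disjoint maps $A\to B$ with no upper bound. So the category is not classical.
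\end{example}

\begin{example}\label{ex:vect}
Restriction zeroes are needed. Take the vector spaces of dimension $0$ or $\aleph_0$ over a field, with every linear map total. This restriction category is Cartesian and coCartesian, and has zero maps. Counting dimensions, $A\oplus B\oplus(A\times B)\cong A\with B$ for all $A$ and $B$. It is not classical, because $\ov0\neq0$ on any nonzero space.
\end{example}

\begin{example}\label{ex:fam}
The restriction terminal object is needed. Take as objects the empty family and the countably infinite families $(A_i)_{i\in I}$ of countably infinite sets. A map to $(B_j)_{j\in J}$ is a partial function $\varphi:I\to J$ together with partial functions $f_i:A_i\to B_{\varphi(i)}$ for $i$ in the domain of $\varphi$. Its restriction is $(\ov\varphi,(\ov{f_i}))$. There are restriction zeroes, coproducts are disjoint unions of families, and the restriction product is $(A_i\times B_j)_{I\times J}$. The product is indexed by $I\sqcup J\sqcup(I\times J)$, with members $A_i$, $B_j$ and $A_i\with B_j$.

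All nonempty objects are isomorphic, so $A\with B\cong A\oplus B\oplus(A\times B)$ for all $A$ and $B$. Yet on a nonempty object, the restriction idempotent $(1_I,(0))$ is not the identity and is disjoint only from $0$. So it has no complement.
\end{example}

\section{Naturally Complemented Products}\label{sec:compl}

In this section no restriction operator is given. We isolate a property of products which makes sense in a plain category, and we construct a restriction operator from it.

\begin{definition}
A category has \textbf{naturally complemented products} if it has finite products and finite coproducts, and for each object $B$ there are an endofunctor $H_B$ and isomorphisms
\[ A\oplus H_B(A)\cong A\with B \]
which are natural in $A$. A category with zero maps and finite products and coproducts is \textbf{reduced} if $\pr{f,f}$ factors through the comparison $\kappa$ only when $f=0$.
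\end{definition}

No naturality in $B$ is required, and the isomorphisms are otherwise arbitrary. Here are the two basic examples.

\begin{example}\label{ex:biprod}
A category with finite biproducts has naturally complemented products, with $H_B(A)=B$.
\end{example}

\begin{example}\label{ex:classical}
Consider a classical restriction category with finite products, finite coproducts and binary restriction products. Put $H_B(A)=B\oplus(A\times B)$. By Lemma \ref{lem:CL}(ii), $\alpha_0$ and $\beta=[\alpha_1,\pr{\pi_0,\pi_1}]$ form a coproduct diagram. The map $\beta p_1=[1,\pi_1]$ is total and $\alpha_0p_1=0$, so $\beta^\circ\beta=\ov{p_1}$, where $\beta^\circ$ is the quasi-projection. By \textbf{[R.4]}, $(u\with1)\ov{p_1}=\ov{p_1}(u\with1)$ for all $u$. Hence $H_B(u)=\beta(u\with1)\beta^\circ$ defines a functor for which $\beta$ is natural, and products are naturally complemented. The category is also reduced. Indeed, if $\pr{f,f}=g\kappa$, then $g^*\epsilon_0=\ov f=g^*\epsilon_1$, and these two idempotents are disjoint.
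\end{example}

For the rest of this section, $\X$ has naturally complemented products. The first step, modelled on \cite{Lack}, is to put the isomorphisms in a normal form.

\begin{lemma}\label{lem:normal}
$\X$ has a zero object. For each $B$ there are maps $\beta:H_B(A)\to A\with B$, natural in $A$, such that $(\alpha_0,\beta)$ is a coproduct diagram.
\end{lemma}
\begin{proof}
Let $\phi:A\oplus H_B(A)\to A\with B$ be the given isomorphism. With $A$ terminal and $B$ initial, $\iota_0\phi p_1$ is a map from the terminal object to the initial one, so there is a zero object.

Now fix $B$. Naturality with respect to $0:A\to A$ gives $\iota_0\phi p_1=0$. So $\iota_0\phi=z\alpha_0$ for a natural endomorphism $z$ of the identity functor. The natural endomorphism $z'=\alpha_0\phi^{-1}\iota_0^\circ$ satisfies $zz'=1$. Natural endomorphisms of the identity commute, so $z$ is invertible. We may therefore take $\beta=\iota_1\phi$.
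\end{proof}

Copairings out of $A\with B$ will now refer to $(\alpha_0,\beta)$. Put
\[ r=[1,0]:A\with B\to A,\qquad b=[0,\beta]:A\with B\to A\with B. \]
Both are natural in $A$, and $bb=b$, $br=0$ and $bp_1=p_1$.

\begin{definition}
For $f:C\to B$, define endomorphisms of $C$ by
\[ \rho(f)=\pr{1,f}bp_0\qquad\text{and}\qquad\nu(f)=\pr{1,f}r. \]
We abbreviate $\rho(1_A)$ and $\nu(1_A)$ to $\rho_A$ and $\nu_A$.
\end{definition}

In Example \ref{ex:classical} we get $\rho(f)=\ov f$ and $\nu(f)=\ov f^{\,c}$, while in Example \ref{ex:biprod} we get $\rho(f)=0$ and $\nu(f)=1$. The next lemma shows that $\rho$ always satisfies \textbf{[R.2]}, \textbf{[R.3]} and \textbf{[R.4]}.

\begin{lemma}\label{lem:rho}
For $f:C\to B$, $u:C\to A$, $g$ with domain $C$, and $h$ with codomain $C$:
\begin{enumerate}[(i)]
\item $\pr{u,f}r=\nu(f)u$ and $\pr{u,f}b=\pr{\rho(f)u,f}$;
\item $h\rho(f)=\rho(hf)h$ and $h\nu(f)=\nu(hf)h$;
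\item $\rho(0)=0$, $\rho(f)\rho(f)=\rho(f)$ and $\nu(f)\rho(f)=0$;
\item the maps $\rho(f)$, $\nu(f)$, $\rho(g)$ and $\nu(g)$ commute;
\item $\kappa:A\oplus B\to A\with B$ is monic, and $\pr{u,f}$ factors through it if and only if $\nu(f)u=u$;
\item $(\rho(f),\nu(f))$ is a decomposition; if $h\rho(f)=0$ then $h\nu(f)=h$, and if $h\nu(f)=0$ then $h\rho(f)=h$;
\item $\rho(\rho(g)f)=\rho(g)\rho(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $\pr{u,f}=\pr{1,f}(u\with1)$, this follows from the naturality of $r$ and $b$, and from $bp_1=p_1$.

(ii) Apply (i) to $h\pr{1,f}=\pr{h,hf}$.

(iii) The first equation is $\alpha_0b=0$. For the other two, pre-compose $bbp_0=bp_0$ and $br=0$ with $\pr{1,f}$, and use (i).

(iv) Let $\tau$ be $\rho$ or $\nu$, and let $x:C\with B\to C$ be $r$ or $bp_0$. For each injection $j\in\{\alpha_0,\beta\}$, the map $jx$ is either $0$ or $jp_0$. In both cases (ii) gives
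\[ j\,\tau(p_0g)x=\tau(jp_0g)\,jx=jx\,\tau(g). \]
So $\tau(p_0g)x=x\tau(g)$. Pre-composing with $\pr{1,f}$ shows that $\tau(g)$ commutes with $\pr{1,f}x$.

(v) Put $\lambda=[\iota_0,\beta p_1\iota_1]:A\with B\to A\oplus B$. Checking on injections, we find $b\lambda=p_1\iota_1$ and $\lambda\kappa=\pr{r,p_1}$. By (i), $\alpha_1b=\alpha_1$, so $\alpha_1\lambda=\iota_1$ and $\kappa\lambda=1$. Hence $\pr{u,f}$ factors through $\kappa$ exactly when it equals $\pr{u,f}\lambda\kappa=\pr{\nu(f)u,f}$.

(vi) Write $\rho=\rho(f)$ and $\nu=\nu(f)$, and put $d=\pr{1,f}[\iota_1,\beta p_0\iota_0]:C\to C\oplus C$. Then $d\iota_0^\circ=\rho$, $d\iota_1^\circ=\nu$ and $d\nabla=\pr{1,f}p_0=1$. By (v), the quasi-projections are jointly monic. So if $h\rho=0$, then $hd=h\nu\iota_1$, and composing with $\nabla$ gives $h=h\nu$. The other implication is symmetric. Since $\nu\rho=0=\rho\nu$, we get $\nu\nu=\nu$. Joint monicity now gives
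\[ \rho d=\rho\iota_0,\qquad \nu d=\nu\iota_1,\qquad d=d(\rho\oplus\nu). \]
Thus $d[k_0,k_1]$ is $k_0$ on $\rho$ and $k_1$ on $\nu$, and every $k$ equals $d[\rho k,\nu k]$.

(vii) By (vi), it is enough to compare the two sides on $\rho(g)$ and on $\nu(g)$. By (ii) and (iii),
\[
\rho(g)\rho(\rho(g)f)=\rho(\rho(g)f)\rho(g)=\rho(g)\rho(f),\qquad \nu(g)\rho(\rho(g)f)=\rho(0)\nu(g)=0. \qedhere
\]
\end{proof}

As for \textbf{[R.1]}, part (ii) gives $\rho(f)f=f\rho_B$. The failure of this axiom is therefore governed by the idempotents $\rho_B$. The key point is that they are natural.

\begin{proposition}\label{prop:central}
For every $f:A\to B$ we have $\rho(f)\nu_A=0$, $\rho_Af=f\rho_B$ and $\nu_Af=f\nu_B$.
\end{proposition}
\begin{proof}
We claim that
\[ \rho(p_1f)\,r=0\ \text{ on the object }A\with A,\qquad \rho(r)\,p_1=0\ \text{ on the object }A\with B. \]
Indeed, pre-compose with either injection and use Lemma \ref{lem:rho}(ii). Each of the four resulting expressions has one of $\rho(0)$, $\beta r$ or $\alpha_0p_1$ as a factor, and so vanishes. Pre-composing the two equations with $\pr{1,1}$ and $\pr{1,f}$ respectively gives
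\[ \rho(f)\nu_A=0\qquad\text{and}\qquad\rho(\nu(f))f=0. \]
Using Lemma \ref{lem:rho}(ii) and (iv), we now compute:
\begin{align*}
\nu_Af\rho_B&=\nu_A\rho(f)f=0,\\
\rho_Af\nu_B&=\rho_A\nu(f)f=\nu(f)\rho(1_A)f=\rho(\nu(f))\nu(f)f=\nu(f)\rho(\nu(f))f=0.
\end{align*}
By Lemma \ref{lem:rho}(vi), the second line gives $\rho_Af=\rho_Af\rho_B$. So $\rho_Af$ and $f\rho_B$ agree on $\rho_A$, and by the first line they agree on $\nu_A$. Hence they are equal. The argument for $\nu$ is the same with the two lines exchanged.
\end{proof}

Let $\mathbb K$ be the full subcategory of $\X$ on the objects with $\rho_A=1$, and $\mathbb S$ the full subcategory on the objects with $\nu_A=1$. By naturality, both are closed under finite products and finite coproducts.

\begin{proposition}\label{prop:parts}
$\mathbb S$ has finite biproducts, and $\rho$ makes $\mathbb K$ a classical restriction category. If $\X$ is reduced, then $\mathbb K=\X$.
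\end{proposition}
\begin{proof}
If $f$ has domain $C$ in $\mathbb S$, then $\rho(f)=\rho(f)\nu_C=0$, and so $\nu(f)=1$. For $A,B$ in $\mathbb S$, Lemma \ref{lem:rho}(v) thus shows that the identity $\pr{p_0,p_1}$ factors through the monic $\kappa$. So $\kappa$ is invertible.

In $\mathbb K$ we have $\rho(f)f=f\rho_B=f$. With Lemma \ref{lem:rho}, this makes $\rho$ a restriction operator with restriction zeroes. Moreover,
\[ \rho(f)\rho(\nu(f))=\rho(0)\rho(f)=0,\qquad \nu(f)\rho(\nu(f))=\rho(\nu(f))\nu(f)=\nu(f). \]
So $\rho(\nu(f))$ and $\nu(f)$ agree on $\rho(f)$ and on $\nu(f)$, and $\nu(f)$ is a restriction idempotent. Lemmas \ref{lem:rho}(vi) and \ref{lem:classical} now show that $\mathbb K$ is classical.

Finally, $\nu(\nu_A)\nu_A=\nu_A\nu_A=\nu_A$, so $\pr{\nu_A,\nu_A}$ factors through $\kappa$. If $\X$ is reduced, then $\nu_A=0$, and therefore $\rho_A=1$.
\end{proof}

\section{Classification}\label{sec:class}

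In this section we prove the second main result, and we use it to recognize the Kleisli categories of exception monads.

\begin{theorem}\label{thm:dichotomy}
Let $\X$ be a category with finite products and finite coproducts in which idempotents split. The following are equivalent:
\begin{enumerate}[(i)]
\item $\X$ has naturally complemented products;
\item $\X$ is equivalent to $\mathbb S\times\mathbb K$, where $\mathbb S$ has finite biproducts and $\mathbb K$ is the underlying category of a classical restriction category.
\end{enumerate}
In this case $\mathbb K$ has binary restriction products, and its ordinary products are $A\oplus B\oplus(A\times B)$.
\end{theorem}
\begin{proof}
Assume (i), and take $\mathbb S$ and $\mathbb K$ as in Proposition \ref{prop:parts}. We show that $\oplus:\mathbb S\times\mathbb K\to\X$ is an equivalence. Splitting the decomposition $(\nu_A,\rho_A)$ gives $A\cong S\oplus K$. If $m:S\to A$ is the section, then $\nu_Sm=m\nu_A=m$, so $S$ lies in $\mathbb S$. Likewise $K$ lies in $\mathbb K$. So the functor is essentially surjective.

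For any $S$ in $\mathbb S$ and $K$ in $\mathbb K$, naturality gives $\nu_{S\oplus K}=\epsilon_0$ and $\rho_{S\oplus K}=\epsilon_1$. Hence a map $f:S'\to S\oplus K$ with $S'$ in $\mathbb S$ satisfies $f=\nu_{S'}f=f\epsilon_0$, and factors uniquely through $\iota_0$. Similarly, a map from an object of $\mathbb K$ factors uniquely through $\iota_1$. So the functor is full and faithful.

Now assume (ii). The factor $\mathbb K$ inherits finite products, finite coproducts and split idempotents from $\X$. By Lemma \ref{lem:CL}, it has binary restriction products and its products have the stated form. By Examples \ref{ex:biprod} and \ref{ex:classical}, both factors have naturally complemented products, and so does $\X$.
\end{proof}

In contrast with Theorem \ref{thm:main}, naturality cannot be removed here, even if the summand $A$ is required to be the axis.

\begin{example}\label{ex:glue}
Take as objects the pairs $(X,V)$ of a set and an abelian group. A map $(X,V)\to(Y,W)$ is a function $X\sqcup V\to Y\sqcup W$ which restricts to a homomorphism $V\to W$. Idempotents split, and $(\emptyset,0)$ is a zero object. The coproduct is $(X\sqcup Y,V\oplus W)$, and the product has underlying set $(X\sqcup V)\times(Y\sqcup W)$ and group $V\times W$. The comparison $\kappa$ is injective, and is bijective on the groups. So it is a coproduct injection with a complement of the form $(Z,0)$, and hence both axes are coproduct injections.

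Suppose that products were naturally complemented, and let $P=(\{*\},0)$ and $Q=(\emptyset,\mathbb Z/2)$. The diagonal of $Q$ factors through $\kappa$, while that of $P$ does not. By Lemma \ref{lem:rho}(v), $\nu_Q=1$ and $\nu_P\ne1$. As $P$ has only two endomorphisms, $\nu_P=0$. Proposition \ref{prop:central} then makes every map $P\to Q$ zero, which is false. So this category satisfies neither condition of Theorem \ref{thm:dichotomy}.
\end{example}

For our last result, idempotents need not split. Say that a map $f$ has \textbf{zero kernel} if $hf=0$ implies $h=0$.

\begin{theorem}\label{thm:kleisli}
A category $\X$ is equivalent to the Kleisli category of the exception monad on a distributive category if and only if:
\begin{enumerate}[(i)]
\item $\X$ has naturally complemented products and is reduced;
\item each comparison $\kappa:A\oplus B\to A\with B$ is a coproduct injection;
\item there is an object $I$ such that every object has exactly one map to $I$ with zero kernel.
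\end{enumerate}
When idempotents split in $\X$, condition (ii) follows from (i).
\end{theorem}
\begin{proof}
In a classical restriction category, the maps with zero kernel are exactly the total maps. This follows from $h\ov f=\ov{hf}h$ and $\ov f^{\,c}f=0$. So by Theorem \ref{thm:CL}, Example \ref{ex:classical} and Lemma \ref{lem:CL}(ii), the category $\Kl$ satisfies all three conditions, with $I=\one$.

Conversely, by (i) and Proposition \ref{prop:parts}, $\X$ is a classical restriction category. It is coCartesian, because its injections are monic. By (iii), each $A$ has a unique total map $t_A:A\to I$. For $f:A\to B$, the map which is $ft_B$ on $\ov f$ and $t_A$ on $\ov f^{\,c}$ is total, so it is $t_A$. Hence $ft_B=\ov ft_A$, and $I$ is restriction terminal.

By (ii), we can write $A\with B=(A\oplus B)\oplus Z$ with first injection $\kappa$. Let $\epsilon_1$ be the idempotent belonging to $Z$. Since $\kappa\,\ov{p_0}\,\ov{p_1}=0$, we have $\ov{p_0}\,\ov{p_1}\le\epsilon_1$. On the other hand, $\ov{p_1}^{\,c}=\ov{p_1}^{\,c}p_0\alpha_0$ factors through $\kappa$, so $\ov{p_1}^{\,c}\epsilon_1=0$ and $\epsilon_1\le\ov{p_1}$. Likewise $\epsilon_1\le\ov{p_0}$. Thus $\ov{p_0}\,\ov{p_1}=\epsilon_1$ splits, and $\X$ is Cartesian by Lemma \ref{lem:CL}(i). Theorem \ref{thm:main} now gives $\X\simeq\Kl$ for a distributive category $\mathbb D$.

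If (i) holds and idempotents split, then (ii) follows from Proposition \ref{prop:parts} and the two parts of Lemma \ref{lem:CL}.
\end{proof}

\end{document}
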